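\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}

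\title{A structure theorem for limit models in abstract elementary classes of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the limit models of abstract elementary classes of abelian groups without assuming amalgamation, tameness, or closure under subgroups or envelopes. They are built from one explicit family of groups $U_\lambda(\Sigma,\F)$, each cut out of an algebraically compact group by a filter of height matrices. We show:
\begin{theorem*}
Let $G$ be a $(\lambda,\alpha)$-limit model in an abstract elementary class $\K$ of abelian groups.
\begin{enumerate}
\item Assume that $\K$ and its order are closed under direct sums, and that $\alpha>\omega$, or $\lambda\ge 2^{\LS(\K)}$, or $\K$ has amalgamation. Then $G\cong U_\lambda(\Sigma,\F)$ if $\cf(\alpha)>\omega$, and $G\cong U_\lambda(\Sigma,\F)^{(\omega)}$ if $\cf(\alpha)=\omega$, for some $\Sigma$ and $\F$.
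\item Assume only that $\K$ is ordered by the subgroup or the pure subgroup relation. Then the same holds up to a direct summand of cardinality at most $2^{2^{\LS(\K)}}$.
\end{enumerate}
\end{theorem*}
Every group in the list occurs. We deduce that the class of finitely Butler groups has no limit models and fails amalgamation.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary 03C48. Secondary 03C45, 20K20, 20K21, 20K25.}}

\tableofcontents

\section{Introduction}

In an abstract elementary class (AEC), much of the work that saturated models do in first-order logic is done by the limit models of Kolman and Shelah \cite{kosh}. A $(\lambda,\alpha)$-limit model is the union of a continuous chain of length $\alpha$ of models of cardinality $\lambda$, each successor being universal over its predecessor.

The first algebraic descriptions are due to Mazari-Armida \cite{maz}. For abelian groups with embeddings, he showed that the limit models are the groups $\Q^{(\lambda)}\oplus\bigoplus_p\Z(p^\infty)^{(\lambda)}$. For torsion-free groups with pure embeddings, he showed that they are $\Q^{(\lambda)}\oplus\prod_p\overline{\Z_{(p)}^{(\lambda)}}$ when $\cf(\alpha)>\omega$, and that they are not algebraically compact when $\cf(\alpha)=\omega$. He also asked what happens for finitely Butler groups.

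Kucera and Mazari-Armida \cite{kuma} identified the torsion-free limit model of countable cofinality as a countable direct sum of copies of the long one. Descriptions of long limit models as relatively injective modules are now known over general rings. They cover classes closed under direct sums and pure-injective envelopes \cite{mazs}, torsion modules \cite{mazt}, and classes closed under direct sums and under suitable submodules and quotients \cite{maro}. In each case the closure properties give amalgamation and provide the injective objects in advance. The number of limit models is determined in \cite{bema} in the presence of a good independence relation.

We show that for abelian groups the mere existence of a limit model forces its structure. Call an AEC of abelian groups \emph{additive} if the class and its order are closed under finite direct sums, and \emph{standard} if its order is the subgroup or the pure subgroup relation (Definition \ref{classes}). Let $\Sigma$ be a set of groups among $\Q$, $\Z(p^\infty)$, $\Z(p^n)$ and the $p$-adic integers $\J_p$, and let $\F$ be a filter of height matrices. We write $U_\lambda(\Sigma,\F)$ for the group of those $a$ in the pure-injective hull of $\bigoplus_{X\in\Sigma}X^{(\lambda)}$ such that the height matrix of $na$ is in $\F$ for some $n\geq 1$ (Definition \ref{defU}).

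\medskip
\textbf{Theorem \ref{additive}.} \textit{Let $\K$ be additive and let $\lambda\ge\LS(\K)$. Assume that $\lambda\ge2^{\LS(\K)}$, or $\lambda^{\aleph_0}=\lambda$, or $\K$ has amalgamation, or $\K$ has a $(\lambda,\alpha)$-limit model for some $\alpha>\omega$. Then there is an admissible pair $(\Sigma,\F)$ such that every $(\lambda,\alpha)$-limit model $G$ satisfies
\[
G\cong\begin{cases}U_\lambda(\Sigma,\F)&\text{if }\cf(\alpha)>\omega,\\ U_\lambda(\Sigma,\F)^{(\omega)}&\text{if }\cf(\alpha)=\omega.\end{cases}
\]}

Without direct sums, the only new feature is a summand of bounded size.

\medskip
\textbf{Theorem \ref{standard}.} \textit{Let $\K$ be standard, $\theta=2^{2^{\LS(\K)}}$, $\lambda\ge\theta$ and $M_0\in\K_\lambda$. There are an admissible pair $(\Sigma,\F)$ and a group $A$ with $|A|\le\theta$ such that every $(\lambda,\alpha)$-limit model $G$ over $M_0$ satisfies
\[
G\cong\begin{cases}A\oplus U_\lambda(\Sigma,\F)&\text{if }\cf(\alpha)>\omega,\\ A\oplus U_\lambda(\Sigma,\F)^{(\omega)}&\text{if }\cf(\alpha)=\omega.\end{cases}
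\]
If $\K$ has joint embedding, then $A$, $\Sigma$ and $\F$ can be chosen independently of $M_0$.}

\medskip
The two classes of \cite{maz} correspond to two choices of $(\Sigma,\F)$. Every admissible pair occurs (Theorem \ref{realize}). The summand $A$ cannot be omitted (Example \ref{exA}), and the alternatives in Theorem \ref{additive} cannot all be dropped (Example \ref{corner}). Both theorems give at most two limit models, however large $\LS(\K)$ is. This does not extend to all rings, where there can be arbitrarily many \cite{mazn}.

The proof has two halves. First, universality forces certain countable systems of equations to be solvable. Second, a group in which these systems are solvable is fully invariant in its pure-injective hull. One case of the first half uses a simple form of Shelah's Black Box (see \cite{gotr}), applied to a variant of the tree modules of Sl\'avik, Trlifaj and \v{S}aroch \cite{sltr}, \cite{sar}. Testing membership in an AEC on small substructures follows Kueker \cite{kue}. The description of fully invariant subgroups by height matrices is classical; see \cite{gri}.

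Section 2 collects background and defines the groups $U_\lambda(\Sigma,\F)$. Section 3 contains the group theory. Section 4 proves the two theorems. Section 5 shows that the list is exact and classifies the classes closed under direct sums and pure subgroups that have amalgamation. Section 6 treats finitely Butler groups.

\section{Preliminaries}

All groups are abelian. Maps are group homomorphisms, and are $\K$-embeddings only when we say so. We write $\le_p$ for the pure subgroup relation. Our references are \cite{bal} for AECs and \cite{fuchs} for groups.

\subsection{Basic notions}

Let $\K=(K,\lea)$ be an AEC. We use freely that $K$ is closed under directed colimits of $\K$-embeddings, and that smoothness holds for directed unions. We also use the following consequence of smoothness and the L\"owenheim--Skolem--Tarski axiom.

\begin{fact}\label{club}
Let $\lambda\ge\LS(\K)$. If $Y\in K$ is the union of a continuous increasing chain $\{Y_\beta:\beta<\lambda^+\}$ of subsets of size at most $\lambda$, then $Y_\beta\lea Y$ for a club of $\beta$.
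\end{fact}

\begin{defin}\label{classes}
Let $\K$ be an AEC of abelian groups in the language $\{0,+,-\}$.
\begin{enumerate}
\item $\K$ is \emph{additive} if for all $M,N\in K$ we have $M\oplus N\in K$ and $M\lea M\oplus N$, and $M\lea M'$ implies $M\oplus N\lea M'\oplus N$.
\item $\K$ is \emph{standard} if $\lea$ is the restriction to $K$ of the subgroup relation or of $\le_p$.
\end{enumerate}
\end{defin}

A standard class closed under finite direct sums is additive. So are the AECs ${}^\perp N$ of \cite{bet}.

\begin{lemma}\label{strong}
Let $\K$ be additive, and let $B,Q,X,Y,Z\in K$.
\begin{enumerate}
\item Every split monomorphism $X\to Y$ is a $\K$-embedding.
\item If $f:X\to Y$, $g:Y\to Z$ and $gf$ is a $\K$-embedding, then $f$ is a $\K$-embedding.
\item Let $B\lea Y$, $u:Q\to Y$ and $\rho:Y\to Z$. If $\rho[B]=0$ and $\rho u$ is a $\K$-embedding, then $(b,q)\mapsto b+uq$ is a $\K$-embedding $B\oplus Q\to Y$.
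\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Y=X\oplus X'$. In $Y\oplus X$, the subgroup $X\subseteq Y$ has the complement $X'\oplus X\cong Y$. So $X\lea Y\oplus X$, and $X\lea Y$ by coherence.

(2) The map $(f,gf):X\to Y\oplus Z$ is the split monomorphism $(f,\id):X\to Y\oplus X$ followed by $\id\oplus gf$, so it is a $\K$-embedding. It is also $f$ followed by the split monomorphism $(\id,g)$. Apply coherence.

(3) The map $(b,q)\mapsto(b+uq,\rho uq)$ is the composite of the inclusion $B\oplus Q\lea Y\oplus Q$, the automorphism $(y,q)\mapsto(y+uq,q)$, and $\id\oplus\rho u$. So it is a $\K$-embedding. It is also the given map followed by $(\id,\rho)$. Apply (2).
\end{proof}

\subsection{Limit models}

Let $\lambda\ge\LS(\K)$, and let $\K_\lambda$ be the class of models of cardinality $\lambda$.

\begin{defin}
Let $M\lea N$ be in $\K_\lambda$. We say that $N$ is \emph{universal over} $M$ if every $\lea$-extension of $M$ in $\K_\lambda$ has a $\K$-embedding into $N$ fixing $M$ pointwise. For a limit ordinal $\alpha<\lambda^+$, a \emph{$(\lambda,\alpha)$-limit model over $M_0$} is the union of a continuous $\lea$-chain $\{M_i:i<\alpha\}\subseteq\K_\lambda$ in which each $M_{i+1}$ is universal over $M_i$.
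\end{defin}

A model in $\K_\lambda$ is an \emph{amalgamation base} if any two of its extensions in $\K_\lambda$ can be amalgamated over it. A model with a universal extension is an amalgamation base. Any two $(\lambda,\omega)$-limit models over isomorphic bases are isomorphic, by a back-and-forth argument that uses only universality. Under joint embedding, every member of $\K_\lambda$ has a $\K$-embedding into every $\lambda$-limit model.

\begin{fact}[{\cite[2.9]{grva}}]\label{existence}
If $\K$ has amalgamation, joint embedding and no maximal models, and is $\lambda$-Galois-stable, then it has a $(\lambda,\alpha)$-limit model for every limit $\alpha<\lambda^+$.
\end{fact}

\subsection{Algebraically compact groups}

We write $G^1=\bigcap_{n\geq 1}nG$, $tG$ for the torsion part, and $\overline G$ for the pure-injective hull. Let $\mathcal X$ be the set of the groups $\Q$, $\Z(p^\infty)$, $\Z(p^n)$ and $\J_p$, for $p$ prime and $n\ge1$. The \emph{height matrix} of $a\in G$ is
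\[
\HH(a)=(h_p(p^na))_{p,n},
\]
where $p$ ranges over the primes, $n<\omega$, and $h_p(b)=\sup\{k:b\in p^kG\}\in\omega\cup\{\infty\}$. Matrices are ordered entrywise.

\begin{fact}[{\cite[Chapters 5 and 6]{fuchs}}]\label{ac}\
\begin{enumerate}
\item $\overline G=D\oplus\widehat G$, where $D$ is a divisible hull of $G^1=G\cap D$ and $\widehat G$ is the $\Z$-adic completion of $G/G^1$. The quotient $\overline G/G$ is divisible. If $H\le_pG$, then $\overline H$ is a direct summand of $\overline G$.
\item A reduced algebraically compact group $E$ satisfies $E^1=0$ and is $\Z$-adically complete. It is the product of its $p$-adic components $E_p$, and so is a module over $\widehat\Z=\prod_p\J_p$.
\item Every algebraically compact group has the form $E=\overline{\bigoplus_{i\in I}X_i}$ with $X_i\in\mathcal X$, and the number of occurrences of each member of $\mathcal X$ is an invariant of $E$. The coordinate projections $\pi_i:E\to X_i$ embed $E$ in $\prod_iX_i$, and every element has countable support. For $J\subseteq I$, the elements supported in $J$ form the group $E\rest J=\overline{\bigoplus_{i\in J}X_i}$, and $E=E\rest J\oplus E\rest(I\setminus J)$.
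\item If $E$ is reduced and algebraically compact, $a\in G$, $b\in E$ and $\HH(a)\le\HH(b)$, then some homomorphism $G\to E$ sends $a$ to $b$.
\end{enumerate}
\end{fact}

For (4), one may note that a $pp$-formula in one variable is equivalent to a conjunction of formulas $p^k\mid p^nx$ and $mx=0$. As $E^1=0$, every $pp$-formula true of $a$ is true of $b$, and pure-injectivity applies \cite[\S2.Z and 2.8]{prest}.

\begin{defin}\label{defU}
A \emph{filter} is a nonempty set $\F$ of matrices with entries in $\omega\cup\{\infty\}$, indexed as above, which is closed upwards and under entrywise minima. Put
\[
G(\F)=\{a\in G:\HH(na)\in\F\text{ for some }n\ge1\}.
\]
A pair $(\Sigma,\F)$, with $\Sigma\subseteq\mathcal X$, is \emph{admissible} if $\J_p(\F)=\J_p$ whenever $\J_p\in\Sigma$. For such a pair and an infinite cardinal $\lambda$, let
\[
U_\lambda(\Sigma,\F)=E(\F),\qquad\text{where }E=\overline{\textstyle\bigoplus_{X\in\Sigma}X^{(\lambda)}}.
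\]
\end{defin}

The set $G(\F)$ is a pure subgroup containing $tG$ and $G^1$, and every homomorphism $G\to H$ maps $G(\F)$ into $H(\F)$. In particular, $U_\lambda(\Sigma,\F)$ contains $\bigoplus_{X\in\Sigma}X^{(\lambda)}$ and is fully invariant in its hull $E$.

\begin{prop}\label{dichotomy}
Let $U=U_\lambda(\Sigma,\F)$. Either $U=\bigoplus_{X\in\Sigma}X^{(\lambda)}\cong U^{(\omega)}$, or else $|U|=\lambda^{\aleph_0}$ and $U^{(\omega)}$ is not fully invariant in its hull. In the second case $U^{(\omega)}$ is neither algebraically compact nor isomorphic to $U$.
\end{prop}
\begin{proof}
Write $E=\overline{\bigoplus_{i\in I}X_i}$, and suppose that $a\in U$ has infinite support. An injection of this support into $I$ that respects the isomorphism types of the $X_i$ induces an endomorphism of $E$. It moves $a$ to an element of $U$ whose support is the range of the injection. There are $\lambda^{\aleph_0}$ such ranges, and $|E|\le\lambda^{\aleph_0}$.

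The hull of $U^{(\omega)}$ is $\overline{\bigoplus_{I\times\omega}X_i}$. In the same way, an endomorphism of this hull moves $a$ to an element whose support meets infinitely many of the sets $I\times\{n\}$. That element is not in $U^{(\omega)}$.
\end{proof}

\section{Relatively compact groups}

We isolate the systems of equations that a limit model can be forced to solve, and determine the groups that solve them.

\begin{defin}
A \emph{system from $Q$ to $V$} is a sequence $(f_n,g_n)_{n<\omega}$ with $f_n\in\End(Q)$ and $g_n\in\Hom(Q,V)$. Let $Q_0\le Q$ be invariant under every $f_n$. A \emph{solution on $Q_0$} is a sequence of homomorphisms $x_n:Q_0\to V$ such that
\[
x_n=g_n+x_{n+1}f_n\quad\text{on }Q_0\qquad(n<\omega).
\]
We say that $V$ is \emph{$Q$-compact} if every system from $Q$ to $V$ has a solution on every countable subgroup invariant under its $f_n$.
\end{defin}

A solution satisfies
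\begin{equation}\label{unfold}
x_0=g_0+g_1f_0+\dots+g_mf_{m-1}\cdots f_0+x_{m+1}f_m\cdots f_0 .
\end{equation}
If $V$ is $Q$-compact, then every summand of $V$ is $Q'$-compact for every summand $Q'$ of $Q$: extend the system by zero and project the solution.

\begin{lemma}\label{extend}
Let $V$ be reduced and $Q$-compact. Let $\{\pi_i:i\in I\}$ be orthogonal idempotents of $\End(Q)$ such that each element of $Q$ is killed by all but countably many $\pi_i$. Put $F=\bigoplus_i\pi_i[Q]$. If $Q/F$ is divisible, then every $s:F\to V$ extends to $Q$.
\end{lemma}
\begin{proof}
The countable pure subgroups $Q_0\le Q$ that are invariant under all $\pi_i$ form a directed family with union $Q$. Fix one, and let $F_0=F\cap Q_0=\bigoplus_i\pi_i[Q_0]$.

Given $q\in Q_0$ and $m\geq 1$, there is a finite $J$ with $q\in\sum_{i\in J}\pi_i[Q]+mQ$. Then $q-\sum_{i\in J}\pi_iq\in mQ\cap Q_0=mQ_0$. So $Q_0/F_0$ is divisible, and $s\rest F_0$ has at most one extension to $Q_0$. It therefore suffices to find one, since the extensions then glue.

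List without repetition the $\pi_i$ that do not vanish on $Q_0$ as $\sigma_0,\sigma_1,\dots$, padding with zero maps if necessary. Solve the system $f_n=\id-\sigma_n$, $g_n=s\sigma_n$ on $Q_0$. By \eqref{unfold}, $x_0$ agrees with $s$ on each $\sigma_m[Q_0]$.
\end{proof}

\begin{theorem}\label{algebra}
Let $Q$ be $Q$-compact and let $E=\overline Q$.
\begin{enumerate}
\item $E/Q$ is torsion-free.
\item One can write $E=\overline{\bigoplus_{i\in I}X_i}$ with $X_i\in\mathcal X$ and $X_i\subseteq Q$ for all $i$.
\item $Q$ is fully invariant in $E$.
\item If every group that occurs among the $X_i$ occurs infinitely often, then $Q=E(\F)$ for some filter $\F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D$ be the divisible part of $E$.

(1) Suppose that the divisible group $E/Q$ contains a copy $Z$ of $\Z(p^\infty)$. Let $z_k\in Z$ have order $p^k$, with $pz_{k+1}=z_k$. By purity, $z_k$ lifts to some $y_k\in E$ of order $p^k$.

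If the cyclic $p$-summands of $Q$ have bounded order, then the $p$-primary part $T$ of $Q$ is the sum of a bounded and a divisible group. So $Q=T\oplus Q'$ and $E=T\oplus\overline{Q'}$, where $Q'$, and hence $\overline{Q'}$, has no $p$-torsion. Then $y_1\in Q$, a contradiction.

So there are cyclic summands $\langle c_n\rangle$ of $Q$ of orders $p^{k_n}$, with $k_0<k_1<\cdots$. Put $d_n=p^{k_{n+1}-k_n}$. Let $f_n$ and $g_n$ vanish on a complement of $\langle c_n\rangle$, and let
\[
f_n(c_n)=d_nc_{n+1},\qquad g_n(c_n)=y_{k_n}-d_ny_{k_{n+1}}\in Q.
\]
Solve this system on $\langle c_n:n<\omega\rangle$. The elements $y'_n=y_{k_n}-x_n(c_n)$ lift the $z_{k_n}$, have order $p^{k_n}$, and satisfy $y_n'=d_ny'_{n+1}$. They generate a copy of $\Z(p^\infty)$ in $D$ that meets $Q$ trivially. This is impossible, because $Q\cap D$ is essential in $D$.

(2) By (1), $tE\subseteq Q$. Also $D\subseteq Q$, since $D/(Q\cap D)$ is torsion. So $Q=D\oplus R$ and $E=D\oplus\widehat R$, where $R^1=0$ and $R$ is $R$-compact. As $D$ is fully invariant and is a direct sum of members of $\mathcal X$, we may assume for (2) and (3) that $Q=R$.

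We claim that $Q$ is a $\widehat\Z$-submodule of $E$. Let $a\in Q$ and $\xi=\sum_nk_n\,n!\in\widehat\Z$, with $k_n\in\Z$. Solve the system $f_n=(n+1)\id$, $g_n=k_n\id$ on $\langle a\rangle$. By \eqref{unfold}, $x_0(a)-\xi a\in E^1=0$. So $\xi a\in Q$.

Hence $Q_p=Q\cap E_p$ is a summand of $Q$ and a pure dense $\J_p$-submodule of $E_p$. A basic submodule of $Q_p$ is a direct sum of cyclic $\J_p$-modules and has completion $E_p$. These cyclic modules, for all $p$, are the required $X_i$.

(3) Suppose that some $X_i$ is isomorphic to $\J_p$. Then $Q_p$ is $\J_p$-compact. Any $b\in E_p$ can be written as $\sum_np^nb_n$ with $b_n\in Q_p$. Solving the system $f_n=p\cdot\id$, $g_n(\xi)=\xi b_n$ on $\Z\le\J_p$ gives $b=x_0(1)\in Q_p$. Thus $E_p\subseteq Q$ for every such $p$.

Let $\phi\in\End(E)$ and $F=\bigoplus_iX_i$. Each $\phi[X_i]$ lies in $tE$ or in one of these $E_p$, so $\phi[F]\subseteq Q$. The $\pi_i$ restrict to endomorphisms of $Q$. The group $Q/F$ is divisible, being pure in $E/F$. By Lemma \ref{extend}, $\phi\rest F$ extends to an endomorphism of $Q$. This extension equals $\phi\rest Q$, because $Q/F$ is divisible and $E$ is reduced. So $\phi[Q]\subseteq Q$.

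(4) Let $\F$ be the set of matrices that dominate $\HH(a)$ for some $a\in Q$. The hypothesis gives $E\cong E\oplus E$, so $Q\cong Q\oplus Q$ by (3). Hence $\F$ is a filter, and clearly $Q\subseteq E(\F)$.

Conversely, let $b\in E(\F)$. Since $D\subseteq Q$, we may assume $b\in\widehat R$. By Fact \ref{ac}(4), some $nb$ with $n\ge1$ is the image of an element of $Q$ under an endomorphism of $E$. So $nb\in Q$ by (3), and $b\in Q$ by (1).
\end{proof}

\section{Limit models}

In this section $\K$ is additive or standard. In the additive case put $\K^+=\K$. In the standard case let $\K^+$ be the class of all groups with the same relation. So $\K^+$ is additive in both cases. We call $\K^+$-embeddings \emph{strong}. A strong map between members of $K$ is a $\K$-embedding.

\subsection{A long chain}\label{long}

Fix $\lambda\ge\LS(\K)$ and a chain $\{M_n:n<\omega\}$ witnessing that $M_\omega=\bigcup_nM_n$ is a $(\lambda,\omega)$-limit model. Every extension of $M_0$ in $\K_\lambda$ embeds in $M_1$. We can therefore build a continuous chain $\{N_\beta:\beta<\lambda^+\}\subseteq\K_\lambda$ and models $N_\beta'$ such that
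\[
N_0=M_0,\qquad N_0'=M_1,\qquad N_\beta\lea N'_\beta\lea N_{\beta+1},\qquad (N_{\beta+1},N'_\beta)\cong(M_2,M_1).
\]
Let $V=\bigcup_{\beta<\lambda^+}N_\beta$. Universality gives the following.

\begin{itemize}
\item[(U)] Let $N_\beta'\lea Y$, and let $S\subseteq Y$ with $|S|\le\lambda$. Then some $Y'\lea Y$ containing $N'_\beta\cup S$ has a $\K$-embedding into $N_{\beta+1}$ fixing $N'_\beta$ pointwise.
\end{itemize}

In particular, if $\beta$ is a limit ordinal, then $N_\beta$ is pure in each of its $\lea$-extensions. Indeed, an equation $nx=a$ with $a\in N'_\gamma$, $\gamma<\beta$, that is solvable in an extension is solvable in $N_{\gamma+1}$.

\begin{prop}\label{compact}
Let $Q$ be a member of $\K^+$ with $|Q|\le\lambda$ and $V\oplus Q^k\in K$ for all $k<\omega$. Put $\mu=|Q|+\LS(\K)$. Then $V$ is $Q$-compact, provided that one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda^{\aleph_0}=\lambda$;
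\item[(b)] $\K$ is additive and $M_\omega$ is an amalgamation base;
\item[(c)] $2^\mu\le\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a system $(f_n,g_n)$ from $Q$ to $V$ and a countable invariant subgroup $Q_0$. Choose $\beta$ such that $N'_\beta$ contains the ranges of all the $g_n$. By Fact \ref{club}, there are arbitrarily large $\gamma<\lambda^+$ with $N_\gamma\oplus Q^k\in K$ for all $k$.

\medskip
\underline{Case (a).} Fix such a $\gamma>\beta$. Let $\Lambda=\Hom(Q_0,N_{\beta+1})$, so that $|\Lambda^\omega|\le\lambda$. Suppose that the system has no solution on $Q_0$. For $\eta\in\Lambda^\omega$ and $\epsilon\in\{0,1\}$, consider the equations
\begin{equation}\label{guess}
x_n=\eta(n)+\epsilon g_n+x_{n+1}f_n\quad\text{on }Q_0\qquad(n<\omega).
\end{equation}
They cannot be solvable in $\Lambda$ for both values of $\epsilon$, as the difference of the two solutions would solve our system. Choose $\epsilon_\eta$ for which they are not solvable.

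We build an extension $T$ of $N_\gamma$ with homomorphisms $e_s:Q\to T$ for $s\in\Lambda^{<\omega}$, and $x_{\eta,n}:Q\to T$ for $\eta\in\Lambda^\omega$ and $n<\omega$, such that
\begin{equation}\label{tree}
x_{\eta,n}=e_{\eta\rest n}+\epsilon_\eta g_n+x_{\eta,n+1}f_n .
\end{equation}
Consider the triples $(Y,S,m)$ such that $Y\subseteq\Lambda^\omega$ and $S\subseteq\Lambda^{<m}$ are finite, the sequences $\eta\rest m$ for $\eta\in Y$ are distinct, and $S$ contains $\eta\rest n$ for all $\eta\in Y$ and $n<m$. Ordered coordinatewise, they form a directed set. To each triple attach the formal direct sum
\[
N_\gamma\oplus\bigoplus_{s\in S}e_sQ\oplus\bigoplus_{\eta\in Y}x_{\eta,m}Q\in K
\]
of $N_\gamma$ and copies of $Q$. For $(Y,S,m)\le(Y',S',m')$, the transition map fixes $N_\gamma$ and the $e_sQ$, and rewrites each $x_{\eta,m}$ by applying \eqref{tree} $m'-m$ times.

Each transition map is a split monomorphism. This is clear if $m=m'$. If $m<m'$, then its composite with the projection onto $N_\gamma\oplus\bigoplus_{s\in S}e_sQ\oplus\bigoplus_{\eta\in Y}e_{\eta\rest m}Q$ is an isomorphism. So the colimit $T$ lies in $\K_\lambda$, satisfies \eqref{tree}, and $N_\gamma\lea T$.

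Take a $\K$-embedding $j:T\to N_{\beta+1}$ fixing $N'_\beta$. Define $\eta\in\Lambda^\omega$ recursively by $\eta(n)=(je_{\eta\rest n})\rest Q_0$. Then the maps $(jx_{\eta,n})\rest Q_0$ solve \eqref{guess} for $\epsilon=\epsilon_\eta$, a contradiction.

\medskip
In the other two cases we find an amalgamation base $N$ with $N'_\beta\lea N$, maps $e_n:Q\to N$, and extensions $T_0,T_1\in\K_\lambda$ of $N$ with maps $x_n^\epsilon:Q\to T_\epsilon$ such that
\begin{equation}\label{twist}
x^\epsilon_n=e_n+\epsilon g_n+x^\epsilon_{n+1}f_n\qquad(n<\omega,\ \epsilon\in\{0,1\}).
\end{equation}
This is enough. In an amalgam of $T_0$ and $T_1$ over $N$, the maps $x^1_n-x^0_n$ solve our system, and (U) moves this solution into $V$.

\medskip
\underline{Case (b).} Let $B_n=N'_{\beta+n}$ and $N=\bigcup_nB_n$. Then $N$ is a $(\lambda,\omega)$-limit model over a copy of $M_1$. So $N\cong M_\omega$, and $N$ is an amalgamation base. By universality, there are $e_n:Q\to B_{n+1}$ such that $(b,q)\mapsto b+e_nq$ is a $\K$-embedding $B_n\oplus Q\to B_{n+1}$. Consider
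\[
B_n\oplus Q\to B_{n+1}\oplus Q,\qquad(b,q)\mapsto(b+\epsilon g_nq+e_nq,\ f_nq).
\]
The first coordinate is an automorphism of $B_n\oplus Q$ followed by a $\K$-embedding. So the map is a $\K$-embedding by Lemma \ref{strong}(2). Let $T_\epsilon$ be the colimit, and let $x_n^\epsilon$ come from the summand $Q$ at stage $n$. Then $N\lea T_\epsilon$ by smoothness, and \eqref{twist} holds.

\medskip
\underline{Case (c).} By (a), we may assume $\lambda<\lambda^{\aleph_0}$. Let $\Theta=\lambda^{<\omega}$. The group $V\oplus Q^{(\Theta)}$ is in $K$, being a directed union of summands that are in $K$. By (U), there is a strong map $e:Q^{(\Theta)}\to V$. Denote its components by $e_s$, for $s\in\Theta$. Increase $\beta$ so that $N=N'_\beta$ contains the range of $e$. Fix $M=N_\gamma$ with $\gamma>\beta$ and $M\oplus Q\in K$.

Let $B$ be a strong subgroup of $M$ with $|B|\le\mu$. Call $s\in\Theta$ \emph{bad for $B$} if there is a map $u=e_s+\sum_te_th_t$ such that $(b,q)\mapsto b+uq$ is not a strong map $B\oplus Q\to M$. Here the sum is finite, the $t$ are longer than $s$, and $h_t\in\End(Q)$.

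\underline{Claim}: At most $2^\mu$ nodes are bad for $B$.

\underline{Proof of Claim}: For each bad $s$ choose a witness $u_s$, and a strong subgroup $Y_s$ of $M$ of size at most $\mu$ containing $B+u_s[Q]$. If there are more than $2^\mu$ bad nodes, then for some $s\ne s'$ there is an isomorphism $\sigma:Y_s\to Y_{s'}$ fixing $B$ with $\sigma u_s=u_{s'}$. By symmetry we may assume that $s$ is not longer than $s'$. Then $u_s-u_{s'}$ is $e$ composed with a map $Q\to Q^{(\Theta)}$ whose $s$-coordinate is the identity, so it is strong. Apply Lemma \ref{strong}(3) to $\rho=\id-\sigma:Y_s\to M$. It shows that $(b,q)\mapsto b+u_sq$ is strong, a contradiction. $\dagger_{\text{Claim}}$

By recursion on $|S|$, choose for each finite subset $S$ of the disjoint union of $M$ and $\Theta$ a strong subgroup $B_S$ of $M$ such that:
\begin{itemize}
\item $|B_S|\le\mu$ and $B_S\oplus Q\in K$;
\item $B_S$ contains $S\cap M$, all $g_n[Q]$, and $e_s[Q]$ for $s\in S\cap\Theta$;
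\item $B_S\subseteq B_{S'}$ whenever $S\subseteq S'$.
\end{itemize}
In the standard case, this is done by taking $\K$-submodels of $M\oplus Q$ that contain $Q$.

For $\eta\in\lambda^\omega$, finite $S\subseteq M$ and $n<\omega$, let $B^\eta_{S,n}=B_{S\cup\{\eta\rest k\,:\,k<n\}}$. Call $(S,n)$ \emph{good for $\eta$} if $\eta\rest n$ is not bad for $B^\eta_{S,n}$. The group $B^\eta_{S,n+1}$ depends only on $S$ and $\eta\rest n$. So, by the Claim, once $S$, $m$ and $\eta\rest m$ are fixed, there are at most $(2^\mu)^{\aleph_0}\le\lambda$ branches $\eta$ for which no $(S,n)$ with $n>m$ is good. There are $\lambda$ choices for these data, and $\lambda<\lambda^{\aleph_0}$. Hence there is an $\eta$ such that, for every $S$, the pair $(S,n)$ is good for infinitely many $n$. Fix it, and write $e_n=e_{\eta\rest n}$ and $B_{S,n}=B^\eta_{S,n}$.

Let $T_\epsilon$ be the colimit of the sequence of groups $M\oplus Q$ with transition maps
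\[
(y,q)\mapsto(y+\epsilon g_nq+e_nq,\ f_nq).
\]
It contains $M$, and \eqref{twist} holds. It remains to see that $T_\epsilon\in K$ and $M\lea T_\epsilon$.

The good pairs are directed under the coordinatewise order. If $(S,n)\le(S',n')$ are good, then the transition from stage $n$ to stage $n'$ maps $B_{S,n}\oplus Q$ into $B_{S',n'}\oplus Q$. If $n<n'$, its first coordinate has the form $(b,q)\mapsto(b+gq)+uq$, where $g:Q\to B_{S,n}$ and $u$ is as in the definition of badness for $\eta\rest n$. This is a strong map into $M$. By Lemma \ref{strong}(2), the map $B_{S,n}\oplus Q\to B_{S',n'}\oplus Q$ is strong; for $n=n'$ this is clear. The colimit of this directed system of $\K$-embeddings is $T_\epsilon$, so $T_\epsilon\in K$. Finally, $M$ is the directed union of the $B_{S,n}$, so $M\lea T_\epsilon$ by smoothness in $\K^+$.
\end{proof}

The next lemma reads off the limit models from a decomposition of $V$.

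\begin{lemma}\label{read}
Suppose that $V=C\oplus Q$, where $|C|\le\lambda$, $V\oplus Q\in K$, and $Q$ is $Q$-compact. Then there is an admissible pair $(\Sigma,\F)$ with the following property. Let $G$ be a $(\lambda,\alpha)$-limit model over a model that has a $\K$-embedding into $V$. Then $G\cong C\oplus U_\lambda(\Sigma,\F)$ if $\cf(\alpha)>\omega$, and $G\cong C\oplus U_\lambda(\Sigma,\F)^{(\omega)}$ if $\cf(\alpha)=\omega$.
\end{lemma}

\begin{proof}
Write $E=\overline Q=\overline{\bigoplus_{i\in I}X_i}$ as in Theorem \ref{algebra}, and let $\Sigma$ be the set of groups that occur. For $J\subseteq I$ put $Q\rest J=Q\cap E\rest J$. Full invariance gives $Q=Q\rest J\oplus Q\rest(I\setminus J)$.

\medskip
\underline{Claim 1}: If $|J|\le\lambda$, then $|Q\rest J|\le\lambda$.

\underline{Proof of Claim}: We may assume that the $X_i$ for $i\in J$ are reduced. Then $(Q\rest J)^1=0$, and there is a subgroup $P\le Q\rest J$ of size at most $\lambda$ which is $\Z$-adically dense. Choose $\beta$ with $P\subseteq N'_\beta$. Each $a\in Q\rest J$ satisfies equations $a=c_n+ny_n$ for $n\geq1$, with $c_n\in P$ and $y_n\in V$. By (U), some $a'\in N_{\beta+1}$ satisfies such equations with the same $c_n$. Then $a-a'\in V^1$, so the projection $V\to Q\rest J$ sends $a'$ to $a$. Thus $Q\rest J$ is an image of $N_{\beta+1}$. $\dagger_{\text{Claim 1}}$

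\medskip
\underline{Claim 2}: Every $X\in\Sigma$ occurs more than $\lambda$ times.

\underline{Proof of Claim}: Suppose that $J=\{i:X_i\cong X\}$ has size at most $\lambda$. Let $\rho:V\to C\oplus Q\rest J$ be the projection with kernel $Q\rest(I\setminus J)$. By Claim 1 and Fact \ref{club}, there is a limit $\beta$ such that $N=N_\beta$ contains $C\oplus Q\rest J$ and, with $Q'=N\cap Q$, we have $N\oplus Q'\lea V\oplus Q$. Note that $N=C\oplus Q'$.

By (U), there is a $\K$-embedding $N\oplus Q'\to V$ of the form $(y,q)\mapsto y+uq$. The map
\[
N\to N\oplus Q',\qquad c+q\mapsto(c-\rho uq,\ q)\qquad(c\in C,\ q\in Q')
\]
is a split monomorphism. So the composite $c+q\mapsto c+(\id-\rho)uq$ is a $\K$-embedding $N\to V$. It is pure, since $N$ is pure in all of its extensions. It therefore maps any $X_i$ with $i\in J$ onto a pure subgroup of $Q\rest(I\setminus J)$. Then $X$ is a summand of $E\rest(I\setminus J)$, contradicting Fact \ref{ac}(3). $\dagger_{\text{Claim 2}}$

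\medskip
By Theorem \ref{algebra}(4), $Q=E(\F)$ for a filter $\F$. The pair $(\Sigma,\F)$ is admissible because each $X_i$ lies in $Q$. Call $J\subseteq I$ \emph{full} if every $X\in\Sigma$ occurs in $J$ exactly $\lambda$ times. For such $J$ we have $Q\rest J\cong U_\lambda(\Sigma,\F)$.

Let $\{G_k:k<\alpha\}$ witness that $G$ is a limit model, and let $h_0:G_0\to V$ be a $\K$-embedding. We build an increasing continuous chain of $\K$-embeddings $h_k:G_k\to V$, and increasing sets $J_k\subseteq I$, such that $J_k\setminus\bigcup_{l<k}J_l$ is full and
\[
h_k[G_k]\subseteq C\oplus Q\rest J_k\subseteq h_{k+1}[G_{k+1}].
\]
At limits, $h_k$ is the union of the earlier maps. Given $h_k$, choose $J_k$ using Claim 2 and the countability of supports. By Claim 1, $C\oplus Q\rest J_k\subseteq N'_\beta$ for some $\beta$. As $G_{k+1}$ is universal over $G_k$, there is a $\K$-embedding $j:N'_\beta\to G_{k+1}$ with $jh_k=\id$. As $N_{\beta+1}$ is universal over $N'_\beta$, there is a $\K$-embedding $h_{k+1}:G_{k+1}\to N_{\beta+1}$ with $h_{k+1}j=\id$. This $h_{k+1}$ is as required.

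Hence $G\cong C\oplus\bigcup_{k<\alpha}Q\rest J_k$. If $\cf(\alpha)>\omega$, then the union is $Q\rest\bigcup_kJ_k$, because supports are countable, and $\bigcup_kJ_k$ is full. If $k_0<k_1<\cdots$ is cofinal in $\alpha$, then the union is
\[
Q\rest J_{k_0}\oplus\bigoplus_{n<\omega}Q\rest(J_{k_{n+1}}\setminus J_{k_n})\cong U_\lambda(\Sigma,\F)^{(\omega)}.\qedhere
\]
\end{proof}

\subsection{Additive classes}

\begin{theorem}\label{additive}
Let $\K$ be additive and let $\lambda\ge\LS(\K)$. Assume that $\lambda\ge2^{\LS(\K)}$, or $\lambda^{\aleph_0}=\lambda$, or $\K$ has amalgamation, or $\K$ has a $(\lambda,\alpha)$-limit model for some $\alpha>\omega$. Then there is an admissible pair $(\Sigma,\F)$ such that every $(\lambda,\alpha)$-limit model is isomorphic to $U_\lambda(\Sigma,\F)$ if $\cf(\alpha)>\omega$, and to $U_\lambda(\Sigma,\F)^{(\omega)}$ if $\cf(\alpha)=\omega$.
\end{theorem}
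\begin{proof}
We may assume that a $\lambda$-limit model exists. Build $V$ from the first $\omega$ terms of a witnessing chain, taken of length greater than $\omega$ if possible. Under either of the last two alternatives, $M_\omega$ is an amalgamation base. So Proposition \ref{compact} shows that $V$ is $Q_1$-compact for every $Q_1\lea V$ of size at most $\LS(\K)$.

Given a system $(f_n,g_n)$ from $V$ to $V$, any countable subgroup lies in such a $Q_1$ which is invariant under all $f_n$. Hence $V$ is $V$-compact. Apply Lemma \ref{read} with $C=0$ and $Q=V$. Since $\K$ has joint embedding, every member of $\K_\lambda$ embeds in $M_1\lea V$, so the lemma covers all $\lambda$-limit models.
\end{proof}

Proposition \ref{dichotomy} now gives the following.

\begin{cor}
Under the hypotheses of Theorem \ref{additive}, $\K$ has at most two limit models of cardinality $\lambda$. If $\lambda<\lambda^{\aleph_0}$, it has at most one, and that one has the form $\bigoplus_{X\in\Sigma}X^{(\lambda)}$.
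\end{cor}

\subsection{Standard classes}

A standard class need not be closed under direct sums. We show that each of its members can nevertheless be extended by copies of a quotient by a small subgroup. A \emph{lift} of a subgroup $Y\le V/C$ is a homomorphism $Y\to V$ that is a section of the quotient map.

\begin{lemma}\label{double}
Let $\K$ be standard, $\kappa=\LS(\K)$ and $V\in K$. There is a subgroup $C\le V$ with $|C|\le2^{2^\kappa}$ such that $Q=V/C$ has the following properties.
\begin{enumerate}
\item Every subgroup of $Q$ of size at most $2^\kappa$ has a lift.
\item $V\oplus Q^k\in K$ for all $k<\omega$.
\item Given countably many elements and countably many endomorphisms of $Q$, there is a subgroup $Q_1\le Q$ of size at most $2^\kappa$ that contains the elements, is invariant under the endomorphisms, and satisfies $V\oplus Q_1^k\in K$ for all $k<\omega$.
\end{enumerate}
\end{lemma}

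\begin{proof}
Call a set \emph{small} if its size is at most $\kappa$. For any groups $N$ and $X$, we have $N\oplus X\in K$ if and only if every small subset of $N\oplus X$ lies in some $B\oplus Y\in K$ with $B\le_pN$ and $Y\le_pX$ small. For the forward direction, alternate $\omega$ times between taking $\K$-submodels and taking sums of pure subgroups of $N$ and $X$. For the converse, the groups $B\oplus Y$ form a $\lea$-directed family.

For small $S\subseteq N$, let $t_N(S)$ be the set of isomorphism types of small pure subgroups of $N$ that contain $S$. Write $N\rightsquigarrow N'$ if for every small $S'\subseteq N'$ there is a small $S\subseteq N$ with $t_N(S)\subseteq t_{N'}(S')$. The criterion above gives
\begin{equation}\label{transfer}
\text{if }N\rightsquigarrow N'\text{ and }N\oplus X\in K,\text{ then }N'\oplus X\in K.
\end{equation}

There are at most $2^{2^\kappa}$ different sets $t_V(S)$. So we can choose $C\le V$ of size at most $2^{2^\kappa}$ such that:
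\begin{itemize}
\item each $t_V(S)$ equals $t_V(S_0)$ for some small $S_0\subseteq C$;
\item each set of at most $2^\kappa$ linear equations over $C$ that is solvable in $V$ is solvable in $C$.
\end{itemize}
Then $C\le_pV$, and so $C\rightsquigarrow V$.

(1) Let $Y\le Q$ have size at most $2^\kappa$, and let $\sigma:Y\to V$ be a set-theoretic section. The equations
\[
z_y+z_{y'}-z_{y+y'}=\sigma(y)+\sigma(y')-\sigma(y+y')\qquad(y,y'\in Y)
\]
are over $C$ and are solvable in $V$. If $(z_y)$ is a solution in $C$, then $y\mapsto\sigma(y)-z_y$ is a lift.

(2) We show that $V\rightsquigarrow C\oplus Q$. Let $S\subseteq C$ be a small set and $Y_0\le Q$ a small subgroup. The small subgroups of $Q$ containing $Y_0$ have at most $2^\kappa$ isomorphism types over $Y_0$. Let $Y^*\le Q$ have size at most $2^\kappa$ and contain a representative of each, and let $s$ be a lift of $Y^*$.

Then $s\rest Y_0$ extends to a lift of every small subgroup $Y\supseteq Y_0$. Indeed, take an isomorphism $h:Y\to Y'\subseteq Y^*$ fixing $Y_0$, and a lift $r$ of $Y+Y'$. The map $s-r$ sends $Y'$ into $C$. So $r+(s-r)h$ is a lift of $Y$, and it agrees with $s$ on $Y_0$.

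Now let $B\le_pV$ be small and contain $S\cup s[Y_0]$. Choose a small $Y\le_pQ$ containing the image of $B$, and a lift $s'$ of $Y$ extending $s\rest Y_0$. Then
\[
B\le_pC\oplus s'[Y]\cong C\oplus Y\le_pC\oplus Q,
\]
and the image of $B$ contains $S\times Y_0$. This proves $V\rightsquigarrow C\oplus Q$.

By \eqref{transfer}, $V\oplus X\in K$ implies $C\oplus Q\oplus X\in K$, which implies $V\oplus Q\oplus X\in K$. Now (2) follows by induction on $k$.

(3) Using a chain of length $\kappa^+$, choose an invariant subgroup $Q_1$ of size at most $2^\kappa$ that contains the given elements and satisfies $t_Q(S)\subseteq t_{Q_1}(S)$ for every small $S\subseteq Q_1$. Then $Q\rightsquigarrow Q_1$. Apply \eqref{transfer} to each copy of $Q$ in $V\oplus Q^k$ in turn.
\end{proof}

\begin{theorem}\label{standard}
Let $\K$ be standard, $\theta=2^{2^{\LS(\K)}}$, $\lambda\ge\theta$ and $M_0\in\K_\lambda$. There are an admissible pair $(\Sigma,\F)$ and a group $A$ with $|A|\le\theta$ such that every $(\lambda,\alpha)$-limit model over $M_0$ is isomorphic to $A\oplus U_\lambda(\Sigma,\F)$ if $\cf(\alpha)>\omega$, and to $A\oplus U_\lambda(\Sigma,\F)^{(\omega)}$ if $\cf(\alpha)=\omega$. If $\K$ has joint embedding, then $A$, $\Sigma$ and $\F$ can be chosen independently of $M_0$.
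\end{theorem}

\begin{proof}
We may assume that there is a limit model over $M_0$. Build $V$ as in Section \ref{long}, and take $C$ and $Q=V/C$ from Lemma \ref{double}. By Proposition \ref{compact}(c), $V$ is $Q_1$-compact for every $Q_1$ as in Lemma \ref{double}(3). Restricting a system to a suitable $Q_1$ shows that $V$ is $Q$-compact.

Moreover, $Q$ is $Q$-compact. Given a system $(f_n,g_n)$ from $Q$ to $Q$ and a countable invariant subgroup $Q_0$, choose $Q_1\supseteq Q_0$ invariant under all $f_n$ and $g_n$, and a lift $s$ of $Q_1$. Solve the system $(f_n,sg_n)$ from $Q_1$ to $V$ on $Q_0$, and project the solution to $Q$.

We show that $V\to Q$ splits. By Theorem \ref{algebra}, $Q=D\oplus R$, where $D$ is divisible, $R$ is reduced, and $F\le_pR\le_p\overline F$ for a direct sum $F$ of reduced members of $\mathcal X$. Write $V=D'\oplus V'$ with $D'$ divisible and $V'$ reduced. Let $\pi:V\to Q\to R$ be the composite projection; it kills $D'$.

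Every member of $\mathcal X$ has size at most $2^{\aleph_0}$. So, by Lemma \ref{double}(1), both $D$ and $F$ have lifts, defined summand by summand. Projecting the lift of $F$ to $V'$ gives $s:F\to V'$ with $\pi s=\id_F$. Since $V'$ is reduced and $R$-compact, Lemma \ref{extend} extends $s$ to $\tilde s:R\to V'$. Then $\pi\tilde s=\id_R$, because $R/F$ is divisible and $R$ is reduced. Together with the lift of $D$, this gives a map $Q\to V$ whose composite with $V\to Q$ is unitriangular on $D\oplus R$, hence an automorphism. So $V\to Q$ splits.

Now apply Lemma \ref{read} and take $A=C$. Under joint embedding, every member of $\K_\lambda$ embeds in $V$.
\end{proof}

For $\lambda<\theta$, any single limit model trivially has the stated form, with $\Sigma=\emptyset$.

\section{Classes closed under pure subgroups}

We show that every admissible pair is needed. Let $K(\Sigma,\F)$ be the class of groups $G$ such that $G=G(\F)$ and only members of $\Sigma$ occur in $\overline G$. Let $\K(\Sigma,\F)=(K(\Sigma,\F),\le_p)$.

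\begin{theorem}\label{realize}
Let $(\Sigma,\F)$ be admissible with $\Sigma\neq\emptyset$, and let $U_\lambda=U_\lambda(\Sigma,\F)$. Then $\K(\Sigma,\F)$ is an additive AEC with amalgamation, and it is closed under pure subgroups. If $|U_\lambda|=\lambda$, for instance if $\lambda^{\aleph_0}=\lambda$, then it has a $(\lambda,\alpha)$-limit model for every limit $\alpha<\lambda^+$. This model is $U_\lambda$ if $\cf(\alpha)>\omega$, and $U_\lambda^{(\omega)}$ if $\cf(\alpha)=\omega$.
\end{theorem}
\begin{proof}
Closure under pure subgroups and finite direct sums is clear. By Fact \ref{ac} and the theory of basic subgroups:
\begin{itemize}
\item $\Z(p^n)$ occurs in $\overline G$ if and only if it is a summand of $G$;
\item $\J_p$ occurs if and only if $G\ne tG+pG$;
\item $\Z(p^\infty)$ occurs if and only if $G^1$ has an element of order $p$;
\item $\Q$ occurs if and only if $G^1$ has an element of infinite order.
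\end{itemize}
If one of these conditions holds in a directed union of pure subgroups, then it holds in one of the subgroups. So the class is closed under such unions and is an AEC.

Let $G\le_pH_1,H_2$ be in the class, and write $\overline{H_l}=\overline G\oplus E_l$. Then $(\overline G\oplus E_1\oplus E_2)(\F)$ is an amalgam. If $|G|=|H_1|=\lambda$, then all multiplicities in $\overline{H_1}$ are at most $\lambda$. So $\overline G(\F)$ and $E_1(\F)$ embed purely in $U_\lambda$. Hence, if $|U_\lambda|=\lambda$, the group $\overline G(\F)\oplus U_\lambda$ is universal over $G$. Iterate this operation starting from $U_\lambda$, taking unions at limits. Each step adds a full set of new coordinates, so the union is computed as at the end of the proof of Lemma \ref{read}.
\end{proof}

\begin{cor}\label{classify}
Let $\K=(K,\le_p)$ be an AEC of groups, with a nonzero member, which is closed under finite direct sums and pure subgroups. The following are equivalent.
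\begin{enumerate}
\item $\K$ has a limit model of some cardinality $\lambda\ge2^{\aleph_0}$.
\item $K=K(\Sigma,\F)$ for an admissible pair $(\Sigma,\F)$.
\item $\K$ has amalgamation.
\end{enumerate}
\end{cor}
\begin{proof}
$(1)\Rightarrow(2)$. Here $\LS(\K)=\aleph_0$. By Theorem \ref{additive}, the limit model is some $U_\lambda(\Sigma,\F)$ or $U_\lambda(\Sigma,\F)^{(\omega)}$. The countable members of $K$ are, up to isomorphism, the countable pure subgroups of this group, and so are the countable members of $K(\Sigma,\F)$. Each class consists of the groups whose countable pure subgroups all belong to it. So the classes are equal.

$(2)\Rightarrow(3)$ is part of Theorem \ref{realize}.

$(3)\Rightarrow(1)$. By \cite{bema2}, a class of groups closed under isomorphisms and pure subgroups, with pure embeddings, is $\lambda$-stable whenever $\lambda^{\aleph_0}=\lambda$. Apply Fact \ref{existence}.
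\end{proof}

\begin{example}\
\begin{enumerate}
\item For all groups with embeddings, a limit model is divisible and universal. So Theorem \ref{additive} applies with $\Sigma=\{\Q\}\cup\{\Z(p^\infty):p\text{ prime}\}$. The torsion-free groups form the class $K(\Sigma,\F)$ with $\Sigma=\{\Q\}\cup\{\J_p:p\text{ prime}\}$ and $\F$ the set of all matrices. With Proposition \ref{dichotomy}, this recovers the main theorem of \cite{maz} and its completion in \cite{kuma}.
\item Let $\Sigma=\{\Z(p):p\text{ prime}\}$, and let $\mathcal I$ be an ideal of sets of primes containing the finite sets. Let $\F$ consist of the matrices for which the set of primes whose row has a finite entry is in $\mathcal I$. Then $U_\lambda(\Sigma,\F)$ is the group of elements of $\prod_p\Z(p)^{(\lambda)}$ whose set of nonzero coordinates is in $\mathcal I$. So the list contains $2^{2^{\aleph_0}}$ non-isomorphic groups for each $\lambda$.
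\end{enumerate}
\end{example}

The next two examples concern the hypotheses of the main theorems.

\begin{example}\label{exA}
Let $A$ be any torsion-free group of finite rank. Let $K$ consist of the groups isomorphic to $A\oplus\Z(2)^{(\nu)}$ for some cardinal $\nu$. If $G\le_pH$ are in $K$, then $G/tG$ is pure in $H/tH$ and has the same finite rank, so $H=G+tH$. It follows that $(K,\le_p)$ is an AEC whose $\lambda$-limit models are $A\oplus\Z(2)^{(\lambda)}$. Thus the summand in Theorem \ref{standard} is needed, and it can be any torsion-free group of finite rank.
\end{example}

\begin{example}\label{corner}
There is an additive and standard AEC with $\LS(\K)=\aleph_0$ that has a reduced torsion-free $(\aleph_0,\omega)$-limit model. Such a group has no subgroup isomorphic to a member of $\mathcal X$, so the conclusion of Theorem \ref{additive} fails for it.

Let $E=\overline{\J_p^{(\omega)}}$ and let $S$ be a countable elementary subring of $\End(E)$. An endomorphism $s$ of $E$ that is injective on $E/pE$ is a pure embedding, so it has a left inverse. Otherwise there is a projection $e$ onto a summand $\J_p$ with $se\in p\End(E)$. Hence every $s\in S$ either has a left inverse in $S$, or satisfies $se\in pS$ for a nonzero idempotent $e\in S$.

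Corner \cite{cor} proved that every countable reduced torsion-free ring is the endomorphism ring of a countable reduced torsion-free group. Let $B$ be such a group for $S$. It has three properties.
\begin{enumerate}
\item $B\cong B\oplus B$, since this is a first-order property of the endomorphism ring. Hence $B^{(\omega)}$ embeds purely in $B$.
\item Every pure embedding $s:B\to B$ splits. Otherwise $se\in pS$ as above, and purity gives $e[B]\subseteq pB$. The other primes are invertible in $S$, so $e[B]$ is divisible, a contradiction.
\item Every $h:B\to B^{(\omega)}$ has only finitely many nonzero coordinates (compare \cite{armu}). Otherwise, composing $h$ with coordinate projections and using (1) would give $2^{\aleph_0}$ endomorphisms of $B$.
\end{enumerate}

Let $K$ be the class of directed unions of pure subgroups isomorphic to $B$. By (2), the union of an $\omega$-chain of such subgroups is a direct sum of summands of $B$. By (3), every copy of $B$ in a member of $K$ therefore lies in one term of the given directed union. So $N\in K$ if and only if the family of all pure copies of $B$ in $N$ is directed with union $N$. It follows that $(K,\le_p)$ is an AEC with $\LS(\K)=\aleph_0$, and it is additive by (1).

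A countable extension of $B$ in $K$ has the form $B\oplus N'$, where $N'$ is isomorphic to a summand of $B^{(\omega)}$. By (1), $B\oplus B$ is universal over $B$. Hence $B\le B^2\le B^3\le\cdots$ shows that $B^{(\omega)}$ is an $(\aleph_0,\omega)$-limit model.
\end{example}

We leave two points open.

\begin{question}
Is the bound $2^{2^{\LS(\K)}}$ in Theorem \ref{standard} optimal? Does Corollary \ref{classify} hold without the restriction $\lambda\ge2^{\aleph_0}$?
\end{question}

\section{Finitely Butler groups}

A \emph{Butler group} is a pure subgroup of a finite direct sum of torsion-free groups of rank one. By \cite{but}, it is equivalently a torsion-free group that is a sum of finitely many subgroups of rank one. A torsion-free group is \emph{finitely Butler} if all of its pure subgroups of finite rank are Butler groups.

By \cite[\S5]{maz}, the finitely Butler groups with pure embeddings form an AEC $\K^{B_0}$ closed under direct sums and pure subgroups. That paper asks whether $\K^{B_0}$ has limit models, and suggests that amalgamation may fail. We settle both points.

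\begin{theorem}
$\K^{B_0}$ has no limit model of any cardinality, and it does not have amalgamation.
\end{theorem}
\begin{proof}
A limit model contains a pure copy of every torsion-free group of rank one. These groups have $2^{\aleph_0}$ different types, so a limit model has size at least $2^{\aleph_0}$. By Corollary \ref{classify}, it therefore suffices to show that the class is not of the form $K(\Sigma,\F)$.

Suppose that it is. As $\Z$ belongs to the class, $\J_p\in\Sigma$. By admissibility, $\J_p$ is then finitely Butler. Let $B\le_p\J_p$ have rank two. Every pure subgroup of $B$ of rank one is isomorphic to $\Z_{(p)}$. As $B$ is a sum of finitely many of them, it is a finitely generated torsion-free $\Z_{(p)}$-module, and so is free of rank two. Then $|B/pB|=p^2$. But $B/pB$ embeds in $\J_p/p\J_p$, which has order $p$.
\end{proof}

\begin{remark}
The same argument applies to any class as in Corollary \ref{classify} that contains $\Z$ and omits some $\J_p$. Such a class has no limit model of cardinality at least $2^{\aleph_0}$. The class of $\aleph_1$-free groups is an example.
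\end{remark}

\begin{thebibliography}{99}

\bibitem{armu} D. M. Arnold and C. E. Murley, \emph{Abelian groups, $A$, such that $\mathrm{Hom}(A,-)$ preserves direct sums of copies of $A$}, Pacific J. Math. \textbf{56} (1975).

\bibitem{bal} J. T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem{bet} J. T. Baldwin, P. C. Eklof and J. Trlifaj, \emph{${}^\perp N$ as an abstract elementary class}, Ann. Pure Appl. Logic \textbf{149} (2007).

\bibitem{bema} J. Beard and M. Mazari-Armida, \emph{On the spectrum of limit models}, arXiv:2503.11605.

\bibitem{bema2} J. Beard and M. Mazari-Armida, \emph{Stability in abstract classes via set theoretic techniques}, arXiv:2611.33530.

\bibitem{but} M. C. R. Butler, \emph{A class of torsion-free abelian groups of finite rank}, Proc. London Math. Soc. \textbf{15} (1965).

\bibitem{cor} A. L. S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. \textbf{13} (1963).

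\bibitem{fuchs} L. Fuchs, \emph{Abelian groups}, Springer, 2015.

\bibitem{gotr} R. G\"obel and J. Trlifaj, \emph{Approximations and endomorphism algebras of modules}, second edition, De Gruyter, 2012.

\bibitem{gri} S. Ya. Grinshpon, \emph{Fully invariant subgroups of Abelian groups and full transitivity}, Fundam. Prikl. Mat. \textbf{8} (2002), 407--473.

\bibitem{grva} R. Grossberg and M. VanDieren, \emph{Galois-stability for tame abstract elementary classes}, J. Math. Log. \textbf{6} (2006).

\bibitem{kosh} O. Kolman and S. Shelah, \emph{Categoricity of theories in $L_{\kappa\omega}$, when $\kappa$ is a measurable cardinal. Part 1}, Fund. Math. \textbf{151} (1996).

\bibitem{kuma} T. G. Kucera and M. Mazari-Armida, \emph{On universal modules with pure embeddings}, Math. Log. Q. \textbf{66} (2020); arXiv:1903.00414.

\bibitem{kue} D. W. Kueker, \emph{Abstract elementary classes and infinitary logics}, Ann. Pure Appl. Logic \textbf{156} (2008).

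\bibitem{maz} M. Mazari-Armida, \emph{Algebraic description of limit models in classes of abelian groups}, Ann. Pure Appl. Logic \textbf{171} (2020); arXiv:1810.02203.

\bibitem{mazs} M. Mazari-Armida, \emph{Some stable non-elementary classes of modules}, J. Symb. Log. \textbf{88} (2023); arXiv:2010.02918.

\bibitem{mazt} M. Mazari-Armida, \emph{A note on torsion modules with pure embeddings}, arXiv:2104.10160.

\bibitem{mazn} M. Mazari-Armida, \emph{On limit models and parametrized noetherian rings}, arXiv:2405.20214.

\bibitem{maro} M. Mazari-Armida and J. Rosick\'y, \emph{Relative injective modules, superstability and noetherian categories}, arXiv:2308.02456.

\bibitem{prest} M. Prest, \emph{Model theory and modules}, Cambridge University Press, 1988.

\bibitem{sar} J. \v{S}aroch, \emph{Approximations and Mittag-Leffler conditions---the tools}, Israel J. Math. \textbf{226} (2018).

\bibitem{sltr} A. Sl\'avik and J. Trlifaj, \emph{Approximations and locally free modules}, Bull. Lond. Math. Soc. \textbf{46} (2014).

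\end{thebibliography}

\end{document}
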